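# Liquid to solid in constrained interaction: infinitely many shells & infinitely many phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the phases of height constrained minimizers of the interaction energy with potential $|x|^q/q-|x|^p/p$, for $2\le q\le4$ and non-Newtonian repulsion. For $2-d<p<4-d$, we prove that every minimizer with a liquid part has infinitely many concentric solid shells, which accumulate on the liquid. We find the sharp curve of exponents below which this happens for all small masses. For quadratic attraction, the passage from liquid to solid involves infinitely many phase transitions, and the associated shape optimization problem has solutions with any number of components, including infinitely many. For more singular repulsion, we show that a single critical mass governs the existence of optimal sets, and we compute it. These results answer a large part of a question of Craig and Topaloglu.

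## 1. Introduction

A swarm whose members attract at long range, repel at short range, and cannot be packed beyond a maximal density is modeled by the *constrained interaction energy*
$$
\mathsf E_\infty(\rho)=\frac12\iint K(x-y)\rho(x)\rho(y)\,dx\,dy,\qquad 0\le\rho\le1,\quad \int_{\mathbb R^d}\rho=M. \tag{1.1}
$$
Here $K(x)=|x|^q/q-|x|^p/p$, and $|x|^0/0$ means $\log|x|$. Craig and Topaloglu [9] obtained (1.1) as the limit, as $m\to\infty$, of the aggregation-diffusion energies
$$
\mathsf E_m(\rho)=\frac12\iint K(x-y)\rho(x)\rho(y)\,dx\,dy+\frac1{m-1}\int\rho^m .
$$
It is also the relaxation of the shape optimization problem of Burchard, Choksi, and Topaloglu [5],
$$
\text{minimize}\quad \frac12\int_\Omega\int_\Omega K(x-y)\,dx\,dy\quad\text{among sets with }|\Omega|=M. \tag{1.2}
$$
Problem (1.2) has a solution exactly when (1.1) has a *set valued* minimizer $\rho=\chi_\Omega$ [5].

Following Frank and Lieb [10], we call $\{\rho=1\}$ the *solid* part of a minimizer and $\{0<\rho<1\}$ its *liquid* part. Four critical masses describe the phases:
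$$
\begin{aligned}
M_1^*&=\inf\{M:\text{some minimizer has }|\{\rho=1\}|>0\},\\
M_1&=\inf\{M:\text{some minimizer is set valued}\},\\
M_2&=\sup\{M:\text{no minimizer is set valued}\},\\
M_2^*&=\sup\{M:\text{some minimizer is not set valued}\},
\end{aligned}
$$
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$. They satisfy
$$
M_1^*\le M_1\le M_2\le M_2^*. \tag{1.3}
$$
Craig and Topaloglu [9] asked for which $p$ and $q$ these inequalities are strict, and how the critical masses depend on the exponents.

Most earlier work concerns Newtonian repulsion, $p=2-d$, or extreme masses. For $q=2$, the Newtonian problem was solved in [5], where nonexistence of small optimal sets was also proved for $p\le2-d$. For Newtonian repulsion in three dimensions, Frank and Lieb [10] showed that minimizers are liquid for small mass and solid for large mass. Lopes [15] proved uniqueness for $2\le q\le4$ and gave a Newtonian example with an intermediate phase. For $1-d<p<0$, minimizers of large mass are balls, while balls are never minimizers for $p\le1-d$ [11]. For weakly repulsive potentials, see [6] on the existence of optimal sets and [14] on ground states with diffusion.

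The objective of this paper is to describe the phases when the repulsion is not Newtonian. For sub-Newtonian repulsion, one might expect the intermediate phase to be a liquid core inside a solid shell, since for $q=2$ and $2-d<p<4-d$ the unconstrained minimizer is a density on a ball that blows up at the boundary [7, 12]. We show that this configuration never occurs. The liquid can border neither a solid layer nor an empty one, and the two alternate infinitely often as they approach it.

This is a nonlocal analogue of the chattering that Fuller found in optimal control [13, 19]. The equilibrium condition has fractional order $d+p\in(2,4)$, so neither a comparison principle nor ODE methods apply directly. We show instead that the Laplacian of the potential $K*\rho$ is convex across solid layers and concave across empty ones, in suitable radial coordinates. This yields an oscillation theory for the potential. The use of a fourth-order sign condition is inspired by Carrillo and Shu [7], who used $\Delta^2K<0$ to exclude gaps in unconstrained equilibria. That condition fails at large distances when $q>2$, and we replace it by an inequality for pairs of spheres.

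### 1.1. Assumptions on Interaction Potentials

Throughout, $d\ge2$, $-d<p<2$, and $q>\max\{p,0\}$. Most results use one or both of the following hypotheses.

**(CVX)** $\;2\le q\le4$.

**(SUB)** $\;2-d<p<4-d$.

Under (CVX), the minimizer of (1.1) is unique up to translation and is radial. We center it at the origin and call it $\rho_M$. Both hypotheses hold for $|x|^2/2-|x|$ in the plane and for $|x|^2/2-\log|x|$ in three dimensions. We set
$$
p_*(q)=3-d+\frac{d-1}{q+d-3}\in(3-d,\,4-d].
$$
This is the stability threshold for spheres in the unconstrained problem [3, 12]. Note that $p_*(2)=4-d$.

### 1.2. Main Results

Our first result describes every minimizer that is not a set.

**Theorem 1.1** (liquid forces infinitely many shells). *Suppose (CVX) and (SUB) hold and $\rho_M$ is not set valued. Then there are radii $0\le r_-<r_+$ with the following properties.*

1. *On $\{r_-<|x|<r_+\}$, the minimizer is smooth and $0<\rho_M<1$.*
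2. *There is a strictly decreasing infinite sequence $b_k\to r_+$ such that, on $\{|x|>r_+\}$, the minimizer is the characteristic function of $\bigcup_{k\ge1}\{b_{2k}<|x|<b_{2k-1}\}$.*
3. *If $r_->0$, there is a strictly increasing infinite sequence $a_k\to r_-$, with $a_0=0$, such that $\rho_M$ takes the values $0$ and $1$ alternately on the layers $\{a_k<|x|<a_{k+1}\}$.*

*If $q=2$, then $r_-=0$.*

In particular, the solid part has infinite perimeter. We next determine when this occurs for small masses.

**Theorem 1.2** (sharp threshold for small masses). *Suppose (CVX) and (SUB) hold. The set of masses for which $\rho_M$ is not set valued is open and bounded. It contains all sufficiently small masses if $p<p_*(q)$, and no sufficiently small mass if $p>p_*(q)$.*

For quadratic attraction, infinitely many transitions separate the ball from the intermediate phase.

**Theorem 1.3** (infinitely many phase transitions). *Suppose $q=2$ and (SUB) holds. There is $M_\infty\in(0,\infty)$ such that (1.2) has a solution $\Omega_M$ for every $M\ge M_\infty$, unique up to translations and null sets, and the following hold.*

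1. *$\Omega_{M_\infty}$ is a union of infinitely many disjoint concentric shells, separated by gaps and accumulating at the center.*
2. *For $M>M_\infty$, the set $\Omega_M$ is bounded by a finite number $N(M)$ of concentric spheres. We have $N(M)=1$ for large $M$, and $N(M)\to\infty$ as $M\downarrow M_\infty$.*
3. *Every positive integer is the value of $N$ on some open interval. There are masses $M^{(1)}>M^{(2)}>\cdots\to M_\infty$ such that $N$ takes both values $n$ and $n+1$ in every neighborhood of $M^{(n)}$.*

The shells are also visible in the slow diffusion limit.

**Corollary 1.4** (fragmentation in the slow diffusion limit). *Suppose (CVX) and (SUB) hold and $\rho_M$ is not set valued. Then the number of connected components of the support of the minimizer of $\mathsf E_m$ with mass $M$ tends to infinity as $m\to\infty$.*

We now return to (1.3). Let $\omega_d=|B_1|$, and for $1-d<p<2-d$ define
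$$
F_a(t)={}_2F_1\Big(1-\frac a2,\,1-\frac{a+d}2;\,\frac d2+1;\,t\Big),\qquad
M_B=\omega_d\max\left\{\frac{F_p(1)}{F_q(1)},\ \frac{\int_0^1F_p}{\int_0^1F_q}\right\}^{d/(q-p)} .
$$

**Theorem 1.5** (critical masses). *Under (CVX), the critical masses are as follows.*

| | Repulsion | Critical masses |
|---|---|---|
| (i) | $-d<p\le1-d$ | $M_1^*<M_1=M_2=M_2^*=\infty$ |
| (ii) | $1-d<p<2-d$ | $M_1^*<M_1=M_2=M_2^*=M_B$ |
| (iii) | $2-d<p<p_*(q)$ | $0=M_1^*<M_1\le M_2=M_2^*<\infty$ |
| (iv) | $p_*(q)<p<4-d$ | $0=M_1^*=M_1\le M_2=M_2^*<\infty$ |
| (v) | $4-d\le p<2$ | $M_1^*=M_1=M_2=M_2^*=0$ |

*In case (ii), the minimizer is a ball for all $M\ge M_B$.*

*Two conclusions hold without (CVX). If $p\le1-d$, then (1.2) has no solution for any volume. If $p\ge4-d$ and $p+q\ge6-d$, then every minimizer of (1.1) is set valued.*

**Remark 1.6** (what remains open). We do not decide whether $M_1=M_2$ when $2-d<p<4-d$, nor whether $M_1=0$ on the borderline $p=p_*(q)$, $q>2$. Outside (CVX), we prove only the last two assertions of Theorem 1.5. The Newtonian exponent is not treated here.

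### 1.3. Outline and Notation

Section 2 collects preliminary facts. In section 3 we prove the convexity and regularity properties of power-law potentials. Section 4 develops the oscillation theory and proves Theorem 1.1. In section 5 we show that liquid regions persist under perturbation and prove Theorem 1.2. Section 6 proves Theorem 1.3 and Corollary 1.4, and section 7 proves Theorem 1.5. Two technical lemmas are proved in the appendix.

We write radial functions as functions of $r=|x|$, with $'=d/dr$. We set $s=(d+p)/2$ and $c_a=a+d-2$, so that $\Delta(|x|^a/a)=c_a|x|^{a-2}$ away from the origin. For a measure $\mu$, we write $I_a=|x|^a*\mu$. Positive constants $c,C$ may change from line to line.

## 2. Preliminaries

### 2.1. Minimizers

For $M\ge0$, let $\mathcal A_M$ be the set of probability measures $\mu$ with $M\mu\le\mathcal L^d$, and let $\mathsf K(\mu)=\frac12\iint K(x-y)\,d\mu\,d\mu$. For $M>0$, the density $\rho=M\mu$ minimizes (1.1) exactly when $\mu$ minimizes $\mathsf K$ on $\mathcal A_M$. The case $M=0$ is the unconstrained problem. We use two standard facts.

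First, minimizers exist [8, 18]. For each minimizer there is $\lambda\in\mathbb R$ such that $u=K*\mu-\lambda$ satisfies $u\le0$ on $\operatorname{supp}\mu$ and $u\ge0$ a.e. on $\{M\mu<1\}$, the latter set being $\mathbb R^d$ when $M=0$ [2, 5]. For $M>0$, the function $u$ is continuous, and these conditions read
$$
\rho=1\ \text{ a.e. on }\{u<0\},\qquad \rho=0\ \text{ a.e. on }\{u>0\}. \tag{2.1}
$$

Second, under (CVX), if $\mu\ne\tilde\mu$ are compactly supported probability measures with finite energy and the same center of mass, then $\mathsf K(\tilde\mu-\mu)>0$ [7, 12, 15].

**Lemma 2.1.** *For bounded $M$, minimizers can be translated so that their supports lie in a fixed ball and $u\ge c|x|^q-C$. Under (CVX), the following also hold.*

1. *There is a unique centered minimizer $\mu_M$, and it is radial. For $M>0$, it is the only centered, compactly supported element of $\mathcal A_M$ that satisfies (2.1).*
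2. *The map $M\mapsto\mu_M$ is weak-\* continuous on $[0,\infty)$.*
3. *For $M>0$, the constant $\lambda$ is unique, and $u=u_M$ depends continuously on $M$ in $C_{\rm loc}$. If $p>2-d$, it does so in $C^2_{\rm loc}$.*

*Proof.* Let $M\le\bar M$. The minimal energies are bounded and $K\ge c|x|^q-C$, so after a translation $\int|y|^q\,d\mu\le C$. Hence $K*\mu\ge c|x|^q-C$, and $\int_B|K*\mu|\le C$ on the centered ball $B$ of volume $\bar M+1$. The set $B\cap\{M\mu<1\}$ has measure at least one, so $\lambda\le C$. This gives the first claim.

Strict convexity gives uniqueness, and hence radial symmetry. If $\mu$ is centered and satisfies (2.1), then both terms on the right side of
$$
\mathsf K(\tilde\mu)-\mathsf K(\mu)=\int u\,d(\tilde\mu-\mu)+\mathsf K(\tilde\mu-\mu) \tag{2.2}
$$
are nonnegative for $\tilde\mu=\mu_M$. Thus $\mu=\mu_M$.

If $M_n\to M$, there are elements of $\mathcal A_{M_n}$ whose energies tend to $\mathsf K(\mu_M)$: dilate $\mu_M$ if $M>0$, and mollify it if $M=0$. Lower semicontinuity and uniqueness then give (2).

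If (2.1) held for two constants $\lambda<\tilde\lambda$, the nonempty open set $\{\lambda<K*\mu<\tilde\lambda\}$ would be null. So $\lambda$ is unique. Near any $M>0$ the densities are uniformly bounded, so the potentials converge locally uniformly, and in $C^2_{\rm loc}$ when $D^2K\in L^1_{\rm loc}$. Condition (2.1) passes to the limit, so the constants converge as well. ∎

### 2.2. Spherical Means

Let $k_a(r,\ell)$ be the mean of $|x-y|^a$ over $|y|=\ell$, where $|x|=r$. It is symmetric and homogeneous of degree $a$. For $r<\ell$, it has the classical expansion
$$
k_a(r,\ell)=\ell^a\sum_{n\ge0}\gamma_n(a)\Big(\frac r\ell\Big)^{2n},\qquad
\gamma_n(a)=\frac{(-a/2)_n\,(1-(a+d)/2)_n}{n!\,(d/2)_n}. \tag{2.3}
$$
Euler's integral for this hypergeometric series gives Rubin's factorization [16]. If $0<\alpha<1$ and $f$ is radial, bounded, and compactly supported, then $U=|x|^{2\alpha-d}*f$ satisfies
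$$
t^{\frac d2-1}U(\sqrt t)=C\int_0^t(t-\tau)^{\alpha-1}h(\tau)\,d\tau,\qquad
h(\tau)=\tau^{\frac d2-\alpha-1}\int_\tau^\infty(t-\tau)^{\alpha-1}f(\sqrt t)\,dt. \tag{2.4}
$$

### 2.3. A Parametrix

Fix a ball $B_R$ containing all supports and regions under consideration. Choose a radial $\varphi\in C_c^\infty$ equal to one on $B_{2R}$, and set $K_0=\varphi K$. For large $|\xi|$, the transform $\widehat K_0$ is the sum of $c|\xi|^{-2s}$ with $c>0$, a multiple of $|\xi|^{-d-q}$, and a rapidly decreasing function. Hence there is a smooth, even symbol $\mathfrak m$, equal to $1/\widehat K_0$ for large $|\xi|$, such that
$$
\mathfrak m\ge c\langle\xi\rangle^{2s},\qquad |\partial^\beta\mathfrak m|\le C_\beta\langle\xi\rangle^{2s-|\beta|}.
$$
The operator $Q=\mathfrak m(D)$ satisfies
$$
Q(K_0*f)=f+S*f \tag{2.5}
$$
for a Schwartz function $S$. Away from the origin, the kernel of $Q$ is smooth and bounded by $C|x|^{-d-2s}$. In particular, *$\mu$ has a smooth density on any open set where $K*\mu$ is constant.*

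## 3. Power-Law Interaction Potentials

In sections 3–6 we assume (CVX) and (SUB), so that $1<s<2$ and $c_p,c_q>0$. We write
$$
w=\Delta(K*\mu)=c_qI_{q-2}-c_pI_{p-2}.
$$
The function $I_{p-2}$ is a multiple of $(-\Delta)^{1-s}\mu$. If $\mu$ has a smooth density near $x$, the singular integral formula for $(-\Delta)^{2-s}$ gives
$$
\Delta I_{p-2}(x)=(2-p)(4-d-p)\ \mathrm{p.v.}\!\int|x-y|^{p-4}\big(d\mu(y)-\mu(x)\,dy\big). \tag{3.1}
$$

For radial $\mu$, we introduce two increasing coordinates on $(0,\infty)$. Let $\zeta_-$ be a primitive of $r^{1-d}$. Let $\zeta_+=\zeta_-$ if $q=2$, and $\zeta_+=I_{q-2}$ if $q>2$. In the second case $\zeta_+'>0$, because $I_{q-2}$ is radial and strictly subharmonic.

**Proposition 3.1** (concavity and convexity). *Let $\mu$ be a radial, compactly supported probability measure with no atom at the origin. Suppose it has a smooth density near the sphere $\{|x|=r\}$, where $r>0$.*

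1. *If the density vanishes on the sphere, then $(w'/\zeta_+')'(r)<0$.*
2. *If $\mu\in L^\infty$ and the density equals $\|\mu\|_\infty$ on the sphere, then $(w'/\zeta_-')'(r)>0$.*

*Proof.* We have $(w'/\zeta_-')'=r^{d-1}\Delta w$ and $\Delta I_{q-2}\ge0$, with equality if $q=2$. So (3.1) gives (2), and also (1) when $q=2$.

Now let $q>2$, and write $z=I_{q-2}$ and $U=I_{p-2}$. Then
$$
(z')^2(w'/z')'=z'\Delta w-w'\Delta z=-c_p\,(z'\Delta U-U'\Delta z).
$$
We must show that $z'\Delta U>U'\Delta z$ at $r$, and by dilation we may take $r=1$. Put $a=q-4$ and $b=p-4$. For $e\in\{a,b\}$ and $\ell\ne1$, define
$$
A_e(\ell)=k_e(1,\ell),\qquad B_e(\ell)=\frac{\partial_rk_{e+2}(1,\ell)}{(e+2)(e+d)}. \tag{3.2}
$$
Both denominators are positive. The density vanishes to second order on the sphere, so the derivatives of $U$ and $z$ there are given by absolutely convergent integrals; see (3.1). If $\nu$ is the distribution of $|y|$ under $\mu$, then $z'\Delta U-U'\Delta z$ is a positive multiple of $\iint W\,d\nu\,d\nu$, where
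$$
W(\ell,\tilde\ell)=A_b(\ell)B_a(\tilde\ell)+A_b(\tilde\ell)B_a(\ell)-B_b(\ell)A_a(\tilde\ell)-B_b(\tilde\ell)A_a(\ell). \tag{3.3}
$$
By Lemma A.1, $W>0$. ∎

For a general bounded density, $w$ need not be $C^1$ when $p\le3-d$. The next lemma shows that it is $C^1$ wherever a liquid region borders a layer of constant density.

**Lemma 3.2** (regularity at a junction). *Let $f$, $\alpha$, and $U$ be as in (2.4), and let $r_0>0$. Suppose that, near the sphere $\{|x|=r_0\}$, the function $f$ agrees on one side with a smooth function, and $U$ agrees on the other side with a $C^2$ function, both defined across the sphere. Then $U$ is $C^1$ near the sphere.*

*Proof.* Multiplying $f$ by a radial cutoff equal to one near the sphere changes $U$ by a function that is smooth there. So we may assume $f$ vanishes near the origin. The Kelvin transform $|x|^{-d-2\alpha}f(x/|x|^2)$ has potential $|x|^{2\alpha-d}U(x/|x|^2)$. Hence we may also assume that $f$ is smooth on the outer side.

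Let $t_0=r_0^2$, and let $G(t)$ be the left side of (2.4). The function $h$ is continuous on $(0,\infty)$, because $f$ is bounded. It is $C^1$ on some interval $[t_0,t_0+\delta)$, because $h(\tau)$ involves only the values of $f(\sqrt t)$ for $t\ge\tau$. On the other side, Abel's inversion formula gives
$$
h(t)=C\frac d{dt}\int_0^t(t-\tau)^{-\alpha}G(\tau)\,d\tau .
$$
This involves only the values of $G$ to the left of $t$, and $G$ is $C^2$ on a closed left neighborhood of $t_0$. So $h$ is $C^1$ on some interval $(t_0-\delta,t_0]$. Thus $h$ is Lipschitz near $t_0$, and (2.4) shows that $G$ is $C^1$ there. ∎

## 4. Structure of Minimizers

Fix $M>0$ and write $u=u_M\in C^2$. Set $g=r^{d-1}u'$, so that $g'=r^{d-1}w$. A *zero* is a radius $r>0$ with $u(r)=0$. We call a zero *outgoing* if $u'w>0$ there, *incoming* if $u'w<0$, and *neutral* otherwise.

A *nodal interval* is a component $J$ of $\{r>0:u(r)\ne0\}$. Let $\sigma\in\{+,-\}$ be the sign of $u$ on $J$. By (2.1) and Proposition 3.1, $\sigma w$ is a strictly concave function of $\zeta_\sigma$ on $J$. In particular,
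$$
\sigma w(r_2)>\min\{\sigma w(r_1),\sigma w(r_3)\}\qquad\text{for }0<r_1<r_2<r_3\text{ in }\bar J. \tag{4.1}
$$

**Lemma 4.1.** *Let $(a,b)$ be a nodal interval with $0<a<b<\infty$. Then $b$ is outgoing or $a$ is incoming. If $a$ is outgoing, then $|g(b)|\ge|g(a)|$. If $b$ is incoming, then $|u'(a)|\ge|u'(b)|$.*

*Proof.* We use only (4.1), so we may assume $u>0$ on $(a,b)$. Let $c$ be a maximum point of $u$ on this interval. Then $g(c)=0$ and $\beta:=-w(c)\ge0$. By (4.1), either $w<-\beta$ on $(c,b]$ or $w<-\beta$ on $[a,c)$. In the first case, $g<0$ on $(c,b]$ and $b$ is outgoing. In the second, $g>0$ on $[a,c)$ and $a$ is incoming.

Suppose $a$ is outgoing, so that $g(a)>0$ and $w(a)>0$. Then the first case holds. By (4.1), on $[a,c]$ we have $w\ge-\beta$, and $w$ is first positive and then nonpositive. So $g$ rises and then falls to zero, and $u'\ge0$ on $[a,c]$. Since $(g^2/2)'=r^{2d-2}wu'$,
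$$
\frac{g(a)^2}2=-\int_a^cr^{2d-2}wu'\,dr\le\beta c^{2d-2}u(c)\le\int_c^br^{2d-2}wu'\,dr=\frac{g(b)^2}2 .
$$

Suppose $b$ is incoming. Then the second case holds, and the same reasoning gives $w\ge-\beta$ and $u'\le0$ on $[c,b]$. The two integrals now yield $g(a)^2\ge2\beta a^{2d-2}u(c)$ and $g(b)^2\le2\beta b^{2d-2}u(c)$. Hence $u'(a)^2\ge u'(b)^2$. ∎

**Proposition 4.2** (propagation of zeros). *To the right of an outgoing zero there are finitely many zeros, all outgoing. To the left of an incoming zero there are finitely many zeros, all incoming.*

*Proof.* An outgoing zero is simple, so it is the left endpoint of a nodal interval. If this interval is bounded, Lemma 4.1 shows that its right endpoint is outgoing, and that $|g|$ is at least as large there. If this continued forever, the zeros would converge, since $u\to\infty$. By Rolle's theorem, $g$ would vanish at the limit, a contradiction.

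The argument for incoming zeros is the same, with $|u'|$ in place of $|g|$. It also excludes accumulation at the origin, because $u'(0)=0$. ∎

**Lemma 4.3.** *Let $q=2$. If $(0,b)$ is a nodal interval, then $b$ is outgoing and $(u(0),w(0))\ne(0,0)$. Moreover, there are no incoming zeros.*

*Proof.* We have $b<\infty$, since otherwise $u>0$ away from the origin and the mass would vanish. The density is constant on $B_b$, so $w$ is smooth there. By Proposition 3.1, $\sigma r^{d-1}w'$ decreases strictly from zero. Thus $\sigma w$ is strictly decreasing. If $u(0)=w(0)=0$, this would give $\sigma u<0$ on $(0,b)$, which is false.

Since $\sigma u$ is positive and vanishes at $b$, the function $\sigma g$ is negative at some point of $(0,b)$. As $g(0)=0$, the function $\sigma w$ is negative at an earlier point, and it stays negative. So $\sigma g(b)<0$ and $\sigma w(b)<0$, and $b$ is outgoing.

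Finally, if there were an incoming zero, Proposition 4.2 would give a smallest zero, also incoming. We have just excluded this. ∎

*Proof of Theorem 1.1.* Let $Z$ be the set of neutral zeros. By Lemma 4.1 and Proposition 4.2, no nodal interval lies between two points of $Z$. So $u$ vanishes identically between any two such points, and $Z$ is an interval. All other zeros are simple, and hence countable. If $Z$ had at most one point, then $\{u=0\}$ would be null and $\rho_M$ would be set valued. Thus $Z$ has endpoints $r_-<r_+$.

By section 2.3, $\rho_M$ is smooth on $\{r_-<|x|<r_+\}$. Since $w\equiv0$ there, Proposition 3.1 excludes the values $0$ and $1$. This proves (1).

We claim that no nodal interval has an endpoint at $r_+$, or at $r_-$ if $r_->0$. Suppose $J$ has such an endpoint $r_0$. On $J$, the density is constant. On the other side of $r_0$, we have $c_pI_{p-2}=c_qI_{q-2}$, and $I_{q-2}\in C^2(\mathbb R^d)$. Lemma 3.2, with $\alpha=s-1$, shows that $w$ is $C^1$ near $r_0$. Consequently
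$$
u(r_0)=u'(r_0)=w(r_0)=w'(r_0)=0 .
$$
Strict concavity of $\sigma w$ in $\zeta_\sigma$ gives $\sigma w<0$ on $J$. Integrating twice from $r_0$ gives $\sigma u<0$ on $J$. This contradiction proves the claim.

A zero to the right of $r_+$ is not neutral, and by Proposition 4.2 it is not incoming. So it is outgoing, and only finitely many zeros lie beyond it. By the claim, these zeros form an infinite sequence $b_k\downarrow r_+$. The function $u$ changes sign at each of them and is positive beyond $b_1$, so (2) follows from (2.1). The same argument with incoming zeros gives (3). If $q=2$, there are no incoming zeros, so $r_-=0$. ∎

## 5. Existence of the Liquid Phase

We first show that a liquid region survives a small change of mass. Weak convergence does not suffice for this, since finely layered sets can approximate any density with values in $[0,1]$.

**Proposition 5.1** (persistence of liquid). *Let $M\ge0$. Suppose that on a closed ball $B$ we have $u_M=0$, and that $\mu_M$ has a continuous density there with $\mu_M>0$ and $M\mu_M<1$. Then $u_{\tilde M}$ vanishes on the concentric ball $\frac12B$ for all $\tilde M>0$ near $M$.*

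*Proof.* Let $M_n\to M$ with $M_n>0$, and write $\mu_n,u_n,\lambda_n$ for the corresponding quantities. Set $f_n=\mu_n-\mu_M$. Choose $\kappa>0$ such that $3\kappa\le\mu_M\le M_n^{-1}-3\kappa$ on $B$ for large $n$. By (2.1),
$$
u_nf_n\le-3\kappa|u_n|\quad\text{a.e. on }B. \tag{5.1}
$$
Define $v_n=K_0*f_n-(\lambda_n-\lambda)\varphi$, which equals $u_n$ on $B$. Since $K_0\in L^1$ and $f_n\to0$ weak-\* with uniformly bounded supports, $K_0*f_n\to0$ in $L^1$.

We next show $\lambda_n\to\lambda$. Choose $x_n\in\operatorname{supp}\mu_n$ converging to the center of $B$. Since $\lambda_n\ge K*\mu_n(x_n)$, lower semicontinuity gives $\liminf\lambda_n\ge\lambda$. Suppose $\lambda_n\ge\lambda+\delta$ along a subsequence. Then $u_n<0$, and hence $f_n\ge3\kappa$, outside a subset of $B$ whose measure tends to zero. As $f_n$ is bounded below on $B$, this contradicts $f_n\to0$.

Thus $v_n\to0$ in $L^1$. The energy $\mathsf K(\mu_n)$ is a positive multiple of $\int\widehat K_0|\widehat\mu_n|^2$, and it is bounded. So $\mu_n$ is bounded in $H^{-s}$, its limit lies in $H^{-s}$, and $v_n$ is bounded in $H^s$. By (2.5), $Qv_n-f_n\to0$ uniformly. Therefore (5.1) gives $v_nQv_n\le-2\kappa|v_n|$ on $B$ for large $n$, and Lemma A.2 completes the proof. ∎

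To apply this at $M=0$, we need the support of the unconstrained minimizer to have interior points.

**Proposition 5.2.** *The support of $\mu_0$ is $\{a\le|x|\le b\}$ for some $0\le a\le b$ with $b>0$, and $w\ge0$ on it. If $a=b$, then $p>3-d$ and $w(b)$ has the sign of $p-p_*(q)$. In particular, $a<b$ whenever $p<p_*(q)$.*

*Proof.* Let $\Sigma=\operatorname{supp}\mu_0$. We begin with the second-order condition of [2]. For $x\in\Sigma$, the mean of $u$ over $B_\varepsilon(x)$ minus $u(x)$ is nonnegative. By Green's formula, this difference is the integral of $w$ over $B_\varepsilon(x)$ against a positive weight. Since $w$ is upper semicontinuous, $w(x)\ge0$.

Hence $I_{p-2}$ is bounded on $\Sigma$. If $\bar x\in\Sigma$ is a point nearest to $x\in\mathbb R^d$, then
$$
|\bar x-y|\le2|x-y|\qquad\text{for all }y\in\Sigma. \tag{5.2}
$$
So $I_{p-2}$ is bounded everywhere. It follows that $\mu_0$ has no atoms and that $\nabla K(x-\cdot)$ is uniformly $\mu_0$-integrable for bounded $x$. Thus $u\in C^1$ and $u\ge0$, and both $u$ and $\nabla u$ vanish on $\Sigma$.

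Suppose the set of radii in $\Sigma$ has a gap $(r_1,r_2)$. There is no atom at the origin, so $r_1>0$. By (5.2) and dominated convergence, $w$ is continuous on $[r_1,r_2]$. It is nonnegative at the endpoints and strictly concave in $\zeta_+$, so it is positive inside. This contradicts $u'(r_1)=u'(r_2)=0$.

Finally, suppose $\mu_0$ is uniform on the sphere of radius $b$. Boundedness of $I_{p-2}$ forces $p>3-d$. For $x,y$ on the sphere, $x\cdot(x-y)=|x-y|^2/2$, so $u'(b)=0$ means $I_q(b)=I_p(b)$. The variable $|x-y|^2/4b^2$ has the beta distribution with both parameters $(d-1)/2$. Hence
$$
c_eI_{e-2}(b)=\frac{I_e(b)}{4b^2}\,\frac{(e+d-2)(e+2d-4)}{e+d-3}\qquad\text{for }e\in\{p,q\}.
$$
Subtracting,
$$
w(b)=\frac{I_q(b)}{4b^2}\,(q-p)\Big(1-\frac{d-1}{(p+d-3)(q+d-3)}\Big),
$$
which has the sign of $p-p_*(q)$. ∎

*Proof of Theorem 1.2.* By the proof of Theorem 1.1, $\rho_M$ fails to be set valued exactly when $u_M$ vanishes on an open set. Openness therefore follows from Theorem 1.1(1) and Proposition 5.1.

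For the uniform probability measure on $B_R$, we have $I_{q-2}\ge cR^{q-2}$ and $I_{p-2}\le CR^{p-2}$ everywhere. For large $R$, it follows that $w>0$, so the potential is strictly increasing in $r$ and (2.1) holds. By Lemma 2.1, the minimizer is a ball for large $M$. This proves boundedness.

Let $p<p_*(q)$. By Proposition 5.2 and section 2.3, there is a ball on which $u_0=0$ and $\mu_0$ has a smooth positive density. Proposition 5.1 with $M=0$ gives the claim.

Let $p>p_*(q)$. Frank and Matzke [12] proved that, for $2\le q\le4$ and $p_*(q)\le p<2$, the measure $\mu_0$ is uniform on a sphere. Call its radius $b$. By Proposition 5.2, $w_0(b)>0$. Since $p-2>1-d$, the kernel $k_{p-2}(r,\ell)$ is jointly continuous for $r>0$. So $w_M\to w_0$ uniformly near $b$, and $w_M>0$ on a fixed interval $J$ around $b$ for small $M$.

In particular, $u_M$ has at most two zeros in $J$. Since $\mu_M\to\mu_0$, the function $u_M$ is negative at points tending to $b$. The nodal interval containing such a point corresponds to a shell of volume at most $M$, so it lies inside $J$ for small $M$. As $w_M>0$ on $J$, its left endpoint is incoming and its right endpoint is outgoing. By Proposition 4.2, $u_M$ has finitely many zeros. Thus $\rho_M$ is set valued. ∎

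## 6. Phase Transitions and the Slow Diffusion Limit

*Proof of Theorem 1.3.* Let $\mathcal L$ be the set of masses for which $\rho_M$ is not set valued, and let
$$
\mathcal F=\{M>0:(u_M(0),w_M(0))\ne(0,0)\}.
$$
Both sets are open, by Theorem 1.2 and Lemma 2.1. They are disjoint, because $r_-=0$ in Theorem 1.1. Since $p_*(2)=4-d$, the set $\mathcal L$ contains all small masses. By the proof of Theorem 1.2, $\mathcal F$ contains all large masses. Hence
$$
M_\infty=\inf\{M>0:(M,\infty)\subset\mathcal F\}
$$
is positive and finite, and it belongs to neither set.

At $M=M_\infty$, Lemma 4.3 shows that the zeros accumulate at the origin. At most one of them is neutral, since $M_\infty\notin\mathcal L$, and none is incoming. By Proposition 4.2, they are all outgoing and form a sequence decreasing to $0$. This proves (1).

If $M\in\mathcal F$, then $u_M$ does not vanish on a punctured neighborhood of the origin. Its first zero is outgoing, so it has a finite number $N(M)$ of zeros, all simple. For large $M$, we have seen that $N(M)=1$. Any finite number of sign changes of $u_{M_\infty}$ persists for nearby masses, so $N(M)\to\infty$ as $M\downarrow M_\infty$. This proves (2).

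For (3), fix $M\in\mathcal F$. On a small interval $[0,\delta]$, either $u_{\tilde M}$ or $w_{\tilde M}$ is nonvanishing for all $\tilde M$ near $M$. In both cases, $u_{\tilde M}$ has at most one zero there. The number of zeros beyond $\delta$ does not change, by their simplicity and Lemma 2.1. Therefore
$$
N(\tilde M)\in\{N(M),N(M)+1\}\qquad\text{for }\tilde M\text{ near }M. \tag{6.1}
$$
For $n\ge1$, the set $\mathcal U_n=\{M>M_\infty:N(M)>n\}$ is thus open, nonempty, and bounded. Let $M^{(n)}=\sup\mathcal U_n$. By (6.1), $N(M^{(n)})=n$, and $N=n+1$ on the part of $\mathcal U_n$ near $M^{(n)}$. The masses $M^{(n)}$ are therefore strictly decreasing. Their limit is $M_\infty$, because $N$ is locally bounded on $\mathcal F$. ∎

*Proof of Corollary 1.4.* For large $m$, compactly supported minimizers of $\mathsf E_m$ exist [9]. By convexity, the centered minimizer $\varrho_m$ is unique and radial. It satisfies the Euler–Lagrange equation
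$$
\frac m{m-1}\varrho_m^{m-1}=(\lambda_m-K*\varrho_m)_+ . \tag{6.2}
$$
The energies are uniformly bounded. For $m\geq2$, we have $\lambda_m\le K*\varrho_m+2$ outside the set $\{\varrho_m>1\}$, whose measure is at most $M$. The proof of Lemma 2.1 therefore bounds $\lambda_m$ and the supports uniformly. Then (6.2) gives $\varrho_m^{m-1}\le C$.

Along a subsequence, $\varrho_m$ converges weak-\* to a density $\bar\rho\le1$, and $K*\varrho_m-\lambda_m$ converges locally uniformly. By (6.2), the limits satisfy (2.1). Lemma 2.1 gives $\bar\rho=\rho_M$, so $K*\varrho_m-\lambda_m\to Mu_M$ along the whole family. By the proof of Theorem 1.1, $u_M$ changes sign infinitely often. Any finite number of these sign changes persists for large $m$, and (6.2) gives the result. ∎

## 7. Critical Masses

We now leave the range (SUB). The first two propositions do not use (CVX). The threshold in the first is the one at which the two phases separate in the fractional obstacle problem [1].

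**Proposition 7.1.** *If $p\le1-d$, no minimizer of (1.1) is set valued.*

*Proof.* Let $f_h=\mu(\cdot+h)-\mu$. By (2.1), $f_h\,(u(\cdot+h)-u)\le0$ a.e., so $\mathsf K(f_h)\le0$. Since $I_q\in C^2$, the attractive part of $\mathsf K(f_h)$ is $O(|h|^2)$. Hence
$$
\int|\xi|^{-2s}|e^{ih\cdot\xi}-1|^2|\widehat\mu(\xi)|^2\,d\xi\le C|h|^2 .
$$
By Fatou's lemma, $\mu\in H^{1-s}\subset H^{1/2}$.

On the other hand, let $\Omega$ be bounded with positive measure, and set $D(h)=\|\chi_\Omega(\cdot+h)-\chi_\Omega\|_2^2$. This is also an $L^1$ norm, so $D$ is subadditive, and it equals $2|\Omega|$ for large $|h|$. Thus $D(h)\ge c|h|$ for $|h|\le1$. Then $\int D(h)|h|^{-d-1}dh=\infty$, so $\chi_\Omega\notin H^{1/2}$. ∎

The next proof extends the "no flat spots" argument of [10] to the bi-Laplacian; see also [6].

**Proposition 7.2.** *If $p\ge4-d$ and $p+q\ge6-d$, every minimizer of (1.1) is set valued.*

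*Proof.* Here $u\in W^{4,2}_{\rm loc}$, so $\Delta u=\Delta^2u=0$ a.e. on $\{u=0\}$. If $p=4-d$, then $q\ge2$ and $\Delta^2u\ge c\mu$. So $\mu=0$ a.e. on $\{u=0\}$, as required.

If $p>4-d$, then at any point where $\Delta u=\Delta^2u=0$,
$$
(2-q)(q+d-4)\frac{I_{q-4}}{I_{q-2}}=(2-p)(p+d-4)\frac{I_{p-4}}{I_{p-2}} .
$$
The coefficient on the right is positive, and it exceeds the one on the left by $(q-p)(p+q+d-6)\ge0$. By strict log-convexity of $a\mapsto I_a$, the quotient on the right is strictly larger than the one on the left. So no such point exists, and $\{u=0\}$ is null. ∎

**Proposition 7.3.** *Suppose (CVX) holds and $1-d<p<2-d$. Then $\rho_M$ is set valued if and only if it is a ball, and this happens if and only if $M\ge M_B$.*

*Proof.* Now $c_p<0$, so $u$ is subharmonic on $\{u>0\}$. This set therefore has no bounded component, and $\{u\le0\}=\bar B_R$ for some $R$. For the first equivalence, it suffices to show that $\rho_M>0$ a.e. on $B_R$.

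Let $\Phi=-|x|^p/p$. Consider the kernels used to invert Riesz potentials [17],
$$
\Gamma_\varepsilon(x)=\int_{|y|>\varepsilon}\frac{\Phi(x)-\Phi(x+y)}{|y|^{d+2s}}\,dy=\varepsilon^{-d}\,\Gamma_1(x/\varepsilon).
$$
For $x\ne0$, the principal value of the integral over all $y$ vanishes, since $\Phi$ is a multiple of the fundamental solution of $(-\Delta)^s$. By (2.3), $k_p(|x|,\ell)$ increases for $\ell<|x|$ and decreases to zero for $\ell>|x|$. So the spherical mean of the integrand changes sign once, from negative to positive, and $\Gamma_\varepsilon\ge0$. Moreover, $\Gamma_1\le C\min\{|x|^p,|x|^{p-2}\}$, which is integrable.

Suppose $x\in B_R$ is a Lebesgue point of $\mu$ with value zero. Then $u(x)=0$, so $x$ is a local maximum of $u$. Since $\Delta I_q>0$, for small $\varepsilon$ and all $\delta<\varepsilon$,
$$
0\le\int_{\delta<|y|<\varepsilon}\frac{u(x)-u(x+y)}{|y|^{d+2s}}\,dy\le\Gamma_\delta*\mu(x)-c\int_{\delta<|y|<\varepsilon}|y|^{2-d-2s}\,dy .
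$$
As $\delta\to0$, we have $\Gamma_\delta*\mu(x)\to0$. This is a contradiction.

It remains to decide when $\chi_{B_R}$ satisfies (2.1). The classical formula for the potential of a ball, which follows from (2.3) and homogeneity, is
$$
\nabla\Big(\frac{|\cdot|^a}a*\chi_{B_1}\Big)(x)=\omega_dF_a(|x|^2)\,x\qquad\text{for }|x|\le1,\ a>1-d .
$$
So, in the variable $t=r^2/R^2\in[0,1]$, the derivative of $K*\chi_{B_R}$ is a positive multiple of $G=R^{q-p}F_q-F_p$. The potential is $C^1$, and it is subharmonic outside the ball. Hence (2.1) holds exactly when $G(1)\ge0$ and $\int_t^1G\ge0$ for all $t\in[0,1]$.

The function $F_p$ is strictly convex, since its Taylor coefficients are positive. The function $F_q$ is positive and concave. Indeed, $F_q''$ is the product of
$$
\frac{(1-q/2)_2\,(1-(q+d)/2)_2}{(d/2+1)_2}\le0
$$
and ${}_2F_1(3-\frac q2,3-\frac{q+d}2;\frac d2+3;t)$, which is positive by Euler's integral. Thus $G$ is strictly concave. If $G(1)\ge0$, then $\{G\ge0\}$ is an interval containing $1$, so $\int_t^1G$ attains its minimum at $t=0$ or $t=1$. The conditions therefore reduce to $G(1)\ge0$ and $\int_0^1G\ge0$, that is, to $\omega_dR^d\ge M_B$. ∎

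*Proof of Theorem 1.5.* Under (CVX), uniqueness gives $M_2=M_2^*$. Under (SUB), Theorem 1.1 shows that every minimizer has a solid part, so $M_1^*=0$. Cases (iii) and (iv) then follow from Theorem 1.2. Propositions 7.1–7.3 give everything else, except that $M_1^*<M_1$ in cases (i) and (ii).

In case (i), suppose $|\{\rho_M=1\}|=0$. Then $u_M\ge0$, with equality on the support. Taking $\tilde\mu=\mu_0$ in (2.2) gives $\mu_M=\mu_0$, so $M\le|\operatorname{supp}\mu_0|$. Hence $M_1^*<\infty$.

In case (ii), strict concavity of $G$ shows that $u_{M_B}$ is negative somewhere. By Lemma 2.1, the same holds for slightly smaller masses. Hence $M_1^*<M_B$. ∎

## Appendix

### A.1. An Inequality for Pairs of Spheres

**Lemma A.1.** *Let $b<-d<a\le0$ with $a>-2$, and define $W$ by (3.2)–(3.3). Then $W(\ell,\tilde\ell)>0$ for all $\ell,\tilde\ell\in(0,\infty)\setminus\{1\}$.*

*Proof.* Put $\theta_e=B_e/A_e$ and $\psi=A_b/A_a$. Dividing by $A_a(\ell)A_a(\tilde\ell)$, we must show
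$$
\psi(\ell)\big(\theta_a(\tilde\ell)-\theta_b(\ell)\big)+\psi(\tilde\ell)\big(\theta_a(\ell)-\theta_b(\tilde\ell)\big)>0. \tag{A.1}
$$
By the divergence theorem, $B_e(\ell)=\int_0^1k_e(r,\ell)r^{d-1}dr$ if $e=a$ or $\ell>1$. In particular, $\theta_a>0$. For $\ell<1$, we have $\theta_b(\ell)<0$, because $k_{b+2}(r,\ell)$ decreases for $r>\ell$. For $\ell>1$, formula (2.3) shows that $\theta_b(\ell)$ is the mean of $1/(2n+d)$ with respect to the positive weights $\gamma_n(b)\ell^{-2n}$. Thus $\theta_b<1/d$ everywhere.

If $a\ge2-d$, then $|x|^a$ is superharmonic, so $k_a(\cdot,\ell)$ is nonincreasing. This gives $\theta_a\ge1/d$, and (A.1) follows.

Now let $a<2-d$. Then $\gamma_n(a)>0$, and $\gamma_n(b)/\gamma_n(a)$ is strictly increasing in $n$. Chebyshev's sum inequality shows that, on $(1,\infty)$,
$$
\theta_b<\theta_a,\qquad\theta_b\text{ is increasing},\qquad\psi\text{ is decreasing}. \tag{A.2}
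$$
For $\ell<1$, we have $A_e(\ell)=\ell^eA_e(1/\ell)$. Also $k_a(r,\ell)\ge k_a(r\ell,1)$ for $r\le1$, because $r^2+\ell^2\le1+r^2\ell^2$ and $a<0$. Hence
$$
\psi(\ell)\ge\psi(1/\ell),\qquad\theta_a(\ell)\ge\theta_a(1/\ell)\qquad\text{for }\ell<1. \tag{A.3}
$$

We may assume $\ell\le\tilde\ell$. There are four cases.

- If $\tilde\ell<1$, both terms of (A.1) are positive.
- If $\ell>1$, then by (A.2) the left side of (A.1) exceeds $(\psi(\ell)-\psi(\tilde\ell))(\theta_b(\tilde\ell)-\theta_b(\ell))\ge0$.
- If $\ell<1<\tilde\ell\le1/\ell$, then $\theta_a(\ell)\ge\theta_a(1/\ell)>\theta_b(1/\ell)\ge\theta_b(\tilde\ell)$, so both terms are positive.
- If $\ell<1$ and $\tilde\ell>1/\ell$, then $\psi(\ell)\ge\psi(\tilde\ell)$ by (A.2)–(A.3). The left side exceeds $\psi(\ell)\theta_a(\tilde\ell)-\psi(\tilde\ell)\theta_b(\tilde\ell)>0$. ∎

### A.2. A Dead Core Lemma

Energy methods for the vanishing of solutions of higher order local equations go back to Bernis [4]. The following nonlocal version uses an iteration of De Giorgi type.

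**Lemma A.2.** *Let $1<s<2$, let $Q$ be as in section 2.3, let $B$ be a ball, and let $\kappa>0$. Suppose the real functions $v_n$ are bounded in $H^s(\mathbb R^d)$ and tend to zero in $L^1(\mathbb R^d)$. Suppose also that $Qv_n\in L^\infty(B)$ and $v_nQv_n\le-2\kappa|v_n|$ a.e. on $B$. Then $v_n=0$ on $\frac12B$ for large $n$.*

*Proof.* Set $\eta_0=1$. For $j\ge1$, choose smooth cutoffs $0\le\eta_j\le1$ supported in the interior of $B$ and equal to one on $\frac12B$. We require $\|\eta_j\|_{C^k}\le C_k2^{jk}$, and $\eta_j=1$ within distance $c2^{-j}$ of $\operatorname{supp}\eta_{j+1}$. Write $v=v_n$ and
$$
V_j=\eta_j^2v,\qquad X_j=\|V_j\|_1+\|V_j\|_{H^s}^2 .
$$
Below, $A\ge1$ is a sufficiently large constant, independent of $j$ and $n$.

Fix $j\ge0$ and put $\eta=\eta_{j+1}$. We have $v-V_j=\sum_{i<j}(V_i-V_{i+1})$. The $i$th term is bounded by $|V_i|$ and vanishes within distance $c2^{-i-1}$ of $\operatorname{supp}\eta$. The kernel bound for $Q$ therefore gives
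$$
|Qv-QV_j|\le T_j:=\sum_{i<j}A^{i+1}\|V_i\|_1\qquad\text{on }\operatorname{supp}\eta .
$$
Suppose $T_j\le\kappa$. Then $\eta^2V_j\,QV_j\le-\kappa|V_{j+1}|$, and integrating yields
$$
\langle\eta V_j,Q(\eta V_j)\rangle+\kappa\|V_{j+1}\|_1\le\langle\eta V_j,[Q,\eta]V_j\rangle .
$$
The first term is at least $c\|\eta V_j\|_{H^s}^2$. By Peetre's inequality, for some fixed $k$,
$$
|\mathfrak m(\xi)-\mathfrak m(\xi')|\le C\langle\xi-\xi'\rangle^k\langle\xi\rangle^s\langle\xi'\rangle^{s-1}.
$$
So $[Q,\eta]$ maps $H^{s-1}$ to $H^{-s}$ with norm at most $C^{j+1}$. Multiplication by $\eta$ on $H^s$ obeys the same bound. We now interpolate between $L^1\subset H^{-d}$ and $H^s$, with $\vartheta=1/(s+d)$, to obtain
$$
X_{j+1}\le C^{j+1}\|V_j\|_{H^{s-1}}^2\le A^{j+1}\|V_j\|_1^{2\vartheta}\|V_j\|_{H^s}^{2-2\vartheta}\le A^{j+1}X_j^{1+\vartheta}. \tag{A.4}
$$

Since $T_0=0$, the middle bound in (A.4) shows that $X_1\to0$ as $n\to\infty$. Let $\Lambda=(2A)^{1/\vartheta}$, and take $n$ so large that
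$$
A^2\Lambda X_1^\vartheta\le1,\qquad A\|v\|_1+2A^2X_1\le\kappa .
$$
We claim that $X_j\le X_1\Lambda^{1-j}$ for all $j\ge1$. If this holds up to index $j$, the second condition gives $T_j\le\kappa$. Then (A.4) and the first condition give the claim for $j+1$. Hence $\|v\|_{L^1(B/2)}\le X_j\to0$. ∎
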